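# Planted Clique and Its Hypergraph Analogues: Leakage Resilience and Limits of Reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computational lower bounds for tensor problems commonly assume the hypergraphic planted clique (HPC) conjecture. Luo and Zhang asked whether this conjecture can be derived from the ordinary planted clique (PC) conjecture by a reduction. We give a negative answer for *oblivious* reductions, in which the location of the new planted structure is an arbitrary function of the old location and the reduction's coins. Assuming only the HPC conjecture itself, such reductions can lower the order of the problem but cannot raise it. This holds for any polynomial change of dimension and any clique size well above the statistical threshold. The same obstruction applies to tensor clustering with signal strength $n^{-o(1)}$. We also rule out oblivious reductions to sparse planted dense subgraphs and to planted constraint satisfaction with a gap.

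These results come from a structure theorem for all polynomial-time algorithms. For all but an $O(n^{-t})$ fraction of clique locations, an algorithm behaves as though only $O(t)$ clique vertices had been planted. A consequence is that planted clique remains hard under logarithmic leakage, provided the leakage does not make small vertex sets too likely.

## 1 Introduction

Many inference problems on tensors appear to need a much stronger signal for efficient algorithms than for exhaustive search. Examples include tensor SVD (Zhang and Xia, 2018) and high-order clustering (Luo and Zhang, 2022). The lower bounds in those papers are reductions from hypergraphic planted clique. The corresponding bounds for matrices start from planted clique in ordinary graphs (Berthet and Rigollet, 2013; Ma and Wu, 2015).

HPC is the stronger assumption, because fixing some clique vertices of a hypergraph leaves a graph with a planted clique. Luo and Zhang (2020, Challenge 3) asked for a reduction in the opposite direction and reported several unsuccessful attempts. Brennan and Bresler (2020) posed a related question: does planted clique remain hard when information about the clique is leaked?

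This paper shows that the two questions are connected. We determine what an efficient algorithm can do when logarithmically many bits about the clique are known. The answer depends on the order of the hypergraph, and this dependence obstructs the requested reduction.

### 1.1 Problem Formulations

Fix $d\ge2$ and let $G$ be a uniformly random $d$-uniform hypergraph on $[n]$. For $S\subseteq[n]$, let $G^S$ be $G$ with all hyperedges inside $S$ added. Let $\pi$ be the uniform law on $\kappa$-subsets of $[n]$. The problem $\mathrm{HPC}_d(n,\kappa)$ is to test
$$H_0:\ G\qquad\text{versus}\qquad H_1:\ G^S,\quad S\sim\pi .$$
The case $d=2$ is PC. The version *at density $q$* uses background edge probability $q$ in place of $1/2$.

**Conjecture 1 (order $d$, density $q$).** If $\kappa\le n^{1/2-\tau}$ for a fixed $\tau>0$ and all large $n$, then for every randomized polynomial-time test, the limit inferior of the sum of Type I and Type II errors is at least $1/2$.

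At density $1/2$ this is the conjecture of Luo and Zhang (2022). For graphs, other constant densities are also a standard assumption (Hajek, Wu and Xu, 2015). Our structure theorems use the following hypothesis.

**Assumption $(A_d)$.** Conjecture 1 holds at density $1/2$ for some order $d^+>d$, or it holds at density $1/4$ for order $d$.

Throughout, $\varepsilon\in(0,1/2)$ is fixed and the source problem has $1\le\kappa\le n^{1/2-\varepsilon}$. We study two questions.

- *Leakage.* How can the behavior of a polynomial-time algorithm on $G^S$ depend on $S$?
- *Reduction.* Which planted problems can be produced from $\mathrm{HPC}_d(n,\kappa)$?

For the second question, let the target problem have null law $Q$ and planted laws $P_\theta$.

**Definition 1 (Oblivious reduction).** An oblivious reduction consists of a polynomial-time map $R(G,\omega)$ with coins $\omega$ and a location map $\Phi(S,\omega)$. The value of $\Phi$ is a parameter $\theta$ or the symbol $\bot$. Three conditions are required.

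1. The activation probability $p=\mathbb P(\Phi\ne\bot)$ is at least $n^{-O(1)}$.
2. The null error $\delta=\mathrm{TV}(\mathcal L(R(G,\omega)),Q)$ is $o(p)$.
3. Conditionally on $\Phi\neq\bot$, the pair $(\Phi,R(G^S,\omega))$ is within total variation $1/2$ of a pair $(\theta,T)$, where $\theta$ has the law of $\Phi$ and $T\sim P_\theta$.

The map $\Phi$ need not be efficient, local or of low degree. The restriction is that it cannot depend on the background $G$. The symbol $\bot$ allows a reduction to guess a few clique vertices and repeat. To our knowledge, the total-variation reductions of Berthet and Rigollet (2013), Ma and Wu (2015), Hajek, Wu and Xu (2015), Brennan, Bresler and Huleihel (2018) and Luo and Zhang (2022) all determine the new location obliviously.

### 1.2 Main Results

**Theorem 1 (Informal: What Algorithms See).** Assume $(A_d)$. For every polynomial-time algorithm and all but an $O(n^{-t})$ fraction of cliques $S$, the acceptance probability on $G^S$ lies, up to a small error, between the acceptance probabilities obtained by planting subsets of $S$ of size $O(t)$.

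**Theorem 2 (Informal: Strict Hierarchy).** Assume the HPC conjecture at order $d'$. There is an oblivious reduction from order $d$ to order $d'$ if and only if $d\ge d'$. In particular, a single oblivious reduction from PC to order-3 HPC would refute the order-3 HPC conjecture.

Table 1 lists the consequences. The formal statements give the conditions on sizes and errors.

| Target | Oblivious reduction from order $d$ | Reference |
|---|---|---|
| HPC of order $d'\le d$ | exists | Remark 2 |
| HPC of order $d'>d$ | impossible | Corollary 2 |
| Tensor clustering of order $d'>d$ with signal $n^{-o(1)}$ | impossible | Corollary 2 |
| Planted dense subhypergraph of any order with $q_1/q_2\to\infty$ | impossible | Theorem 6 |
| Planted constraint satisfaction with a constant gap | impossible | Theorem 6 |

*Table 1. Oblivious reductions under $(A_d)$.*

These results do not show that the PC conjecture could be true while the HPC conjecture is false. Polynomial-time black-box reductions that are not oblivious are excluded only under a stronger, quasi-polynomial hardness hypothesis (Section 4.3).

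### 1.3 Comparison with Earlier Results and Our Contributions

**(Individual cliques.)** The closest work is that of Nagda and Raghavendra (2025), which builds on Hirahara and Shimizu (2024). Under the PC conjecture, they show that low-degree polynomials attain the optimal distinguishing advantage. This concerns the acceptance probability averaged over $S$. They also treat polynomially bounded perturbations of the planted law after extra noise is added. We control the acceptance probability at individual sets $S$, without added noise. The price is Assumption $(A_d)$, which provides two independent hypergraphs sharing one clique.

**(Reductions.)** We know of no earlier theorem that excludes order-raising reductions under a polynomial-time hardness assumption. Our results also explain why the reduction of Luo and Zhang (2022) to tensor clustering starts from a hypergraph of the same order. It reaches signal strength of order $(\log n)^{-1/2}$ with polynomially small error, and no oblivious reduction from a lower order can do so.

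**(Proof techniques.)** The amplification in Appendix A.1 follows Nagda and Raghavendra: remove the low-degree part, average over sub-instances, and apply anticoncentration. We apply it to a product of two copies of the statistic, which turns a statement about a mean into one about a mean square.

The main further step is in Section 4.4. We show that the clique vertices used to produce a target hyperedge can almost always be assigned to its individual endpoints. The output then correlates with a product of $d$-ary functions, and a random hypergraph of higher order has no such correlation.

### 1.4 Related Literature

The low-degree expansion used here is the one behind pseudo-calibration (Barak et al., 2019). Lemma 1 is the familiar decomposition of a dense distribution into a few fixed coordinates and a spread remainder (Göös et al., 2016; Coretti et al., 2018). Discrepancy against functions that omit a coordinate comes from multiparty communication complexity (Babai, Nisan and Szegedy, 1992). Splitting a sparser planted graph into independent denser copies appears in Brennan et al. (2021).

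### 1.5 Organization

Section 2 fixes notation. Section 3 states the structure theorems. Section 4 gives the limits on reductions and proves the main one. Section 5 discusses open questions. The remaining proofs are in the appendices.

## 2 Notation and Definitions

We encode a hypergraph by signs $G_e\in\{\pm1\}$, with $+1$ meaning that $e$ is present. For a set $H$ of hyperedges, put $\chi_H(G)=\prod_{e\in H}G_e$. Let $V(H)$ be the set of vertices covered by $H$, and let $v(H)=|V(H)|$. Write $\rho=\kappa/n$.

An *efficient statistic* is a polynomial-time computable function $f(G,\omega)\in[-1,1]$. The coins $\omega$ may include a uniformly random index. Thus a polynomial-size family of statistics computed by one algorithm counts as a single statistic.

For fixed $\omega$, let $\hat f(H)=\mathbb E_G[f\chi_H]$. Since $\mathbb E_G\chi_H(G^S)=\mathbf 1\{V(H)\subseteq S\}$, the *response* of $f$ and its truncation are
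$$
g(S):=\mathbb E_G f(G^S,\omega)=\sum_{V(H)\subseteq S}\hat f(H),\qquad
g^{\le D}(S):=\sum_{\substack{V(H)\subseteq S\\ v(H)\le D}}\hat f(H).
$$
Both depend on $\omega$ and are defined for sets of every size. The null mean of $f$ is $g(\emptyset)$.

We use two further target problems.

- In $\mathrm{HPDS}_{d'}(N,K,q_1,q_2)$, hyperedges on $[N]$ appear independently with probability $q_2$. Under the alternative, the probability is $q_1$ inside a hidden $K$-set.
- In constant high-order clustering, $\mathrm{CHC}_{d'}(N,k,\lambda)$, we observe a standard Gaussian tensor in $(\mathbb R^N)^{\otimes d'}$. Under the alternative, $\lambda$ is added on a hidden $k\times\cdots\times k$ block. We put $K=d'k$. Our proofs use only the signs of the entries.

Besides standard concentration inequalities, we use two published results.

- **Hypercontractivity** (O'Donnell, 2014, Theorem 9.21). A polynomial $\Psi$ of degree at most $j$ in independent uniform signs satisfies $\|\Psi\|_u\le(u-1)^{j/2}\|\Psi\|_2$ for $u\ge2$.
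- **Sampling from an urn** (Diaconis and Freedman, 1980, Theorem 4). The laws of $k$ draws with and without replacement from a two-color urn of $M$ balls are within total variation $4k/M$.

Unless stated otherwise, inequalities hold for all sufficiently large $n$.

## 3 Polynomial-time Algorithms: Low-degree Structure and Leakage

### 3.1 Low-degree Structure

The response of an efficient statistic is a polynomial of constant degree in the clique, to any inverse-polynomial accuracy.

**Theorem 3 (Low-degree Responses).** Assume $(A_d)$. For every $C>0$ there is $D_0$ such that, for every fixed $D\ge D_0$ and every efficient statistic,
$$\mathbb E_{\omega}\,\mathbb E_{S\sim\pi}\big(g(S)-g^{\le D}(S)\big)^2\le n^{-C}.$$
The constant $D_0$ depends only on $C$, $\varepsilon$ and the orders in $(A_d)$. It does not depend on the running time of the statistic.

### 3.2 Leakage

The next lemma is unconditional. It finds a well-spread piece inside any family of cliques that is not too small.

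**Lemma 1 (Spread Piece).** Fix $t>0$ and $D$, and put $s=\lfloor2t/\varepsilon\rfloor$. Let $\mathcal B$ be a family of $\kappa$-sets with $\pi(\mathcal B)\ge n^{-t}$. There is a set $I$ with $|I|\le s$ such that $\nu=\pi(\cdot\mid S\in\mathcal B,\ I\subseteq S)$ satisfies $\nu\le n^{s+t}\pi$ and
$$\sum_{v(H)\le D,\ V(H)\not\subseteq I}\nu\big(V(H)\subseteq S\big)^2=O(n^{-\varepsilon}).$$
The implied constant depends only on $d$, $s$ and $D$.

**Theorem 4 (Few Clique Vertices Matter).** Assume $(A_d)$. Fix $t,C>0$ and put $s=\lfloor 2t/\varepsilon\rfloor$. Let $f$ be an efficient statistic with values in $[0,1]$. With probability at least $1-n^{-C}$ over $\omega$, all but a $2n^{-t}$ fraction of $\kappa$-sets $S$ satisfy
$$
\min_{I\subseteq S,\ |I|\le s}g(I)-\Delta\ \le\ g(S)\ \le\ \max_{I\subseteq S,\ |I|\le s}g(I)+\Delta,
$$
where $\Delta=n^{-\varepsilon/4}g(\emptyset)+n^{-C}$.

**Remark 1.** We have $g(I)\le2^{\binom{|I|}{d}}g(\emptyset)$. So conditioning on an event about $S$ of probability $n^{-t}$ can raise an efficient acceptance probability by a factor of at most $2^{O(t^d)}$, up to a polynomially small additive error. The exponent $d$ is attained by checking whether a fixed set of $\Theta(t)$ vertices is a clique.

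We also obtain the logarithmic-leakage case of the question of Brennan and Bresler (2020).

**Corollary 1 (Secret Leakage).** Assume $(A_d)$ and fix $a,\varepsilon'>0$. Let $\nu$ be any law on $\kappa$-sets such that $\nu\le n^a\pi$ and $\nu(J\subseteq S)\le n^{-(1/2+\varepsilon')|J|}$ for every $J$. Then every polynomial-time test has advantage $O(n^{-\varepsilon'})$ between $G$ and $G^S$ with $S\sim\nu$.

The law $\nu$ need not be symmetric or efficiently samplable.

## 4 Limits of Reductions

### 4.1 Raising the Order

Let $T$ be a $d'$-uniform hypergraph on $[N]$. For $y\in[N]^{d'}$ with distinct entries, let $X_y\in\{\pm1\}$ be the sign of the corresponding hyperedge. Put $X_y=0$ if $y$ has a repeated entry. The *bias* of $T$ on a $K$-set $U$ is
$$b(T,U)=K^{-d'}\sum_{y\in U^{d'}}X_y .$$

**Theorem 5 (The Order Cannot Be Raised).** Assume $(A_d)$, and fix $d'>d$ and an integer $a\ge1$. There are constants $c,C>0$ with the following property.

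Let $R$ be a polynomial-time map that outputs a $d'$-uniform hypergraph on $N\le n^a$ vertices. Let $\delta$ be the total variation distance of $R(G,\omega)$ from the uniform law. Let $\Phi(S,\omega)$ be a $K$-subset of $[N]$ or $\bot$, with $p=\mathbb P(\Phi\ne\bot)\ge n^{-a}$. Then
$$
\mathbb E\Big[b\big(R(G^S,\omega),\Phi\big)^2\ \Big|\ \Phi\ne\bot\Big]\le C\eta^{c},
\qquad
\eta=\frac\delta p+\frac1K+\frac{\log n}{K^{d'-1}}+\frac1n .
$$

**Corollary 2 (Strict Hierarchy).** Let $d'>d\ge2$ and assume Conjecture 1 at order $d'$ and density $1/2$. Consider oblivious reductions from $\mathrm{HPC}_d(n,\kappa)$.

1. If $K^{d'-1}/\log n\to\infty$, there is none to $\mathrm{HPC}_{d'}(N,K)$. There is also none to $\mathrm{HPDS}_{d'}(N,K,\frac12+\lambda,\frac12)$ or $\mathrm{CHC}_{d'}(N,k,\lambda)$ with $\lambda=\Omega(1)$.
2. For each $a$ there is $c>0$ such that, if $n^{1/a}\le K\le N\le n^a$, $p\ge n^{-a}$ and $\delta/p\le n^{-1/a}$, the last two targets are excluded for all $\lambda\ge n^{-c}$.

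No upper bound on $K$ is needed. An oblivious reduction from PC cannot even produce an *easy* order-3 instance with $K\gg\sqrt N$.

**Remark 2.** For $d'\le d\le\kappa$, choose $d-d'$ random vertices and output their link, that is, the $d'$-sets that form a hyperedge together with them. Activate when all the chosen vertices lie in $S$. This is an oblivious reduction with $\delta=0$ and $p\ge n^{-(d-d')}$. Together with Corollary 2, it gives Theorem 2.

### 4.2 Sparse and Constraint Satisfaction Targets

Sparse planted dense subgraphs and planted constraint satisfaction are two other standard sources of hardness. The next theorem places both beyond oblivious reductions from HPC of any order.

For a list $T$ of constraints and an assignment $\theta$, let $\mathrm{val}(T,\theta)$ be the fraction of constraints satisfied.

**Theorem 6.** Assume $(A_d)$, and consider targets with $N\le n^a$ vertices or variables.

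1. Let $d'\ge2$, $q_1/q_2\to\infty$ and $q_1K^{d'-1}/\log n\to\infty$. No oblivious reduction to $\mathrm{HPDS}_{d'}(N,K,q_1,q_2)$ has null error $\delta=o(pq_1)$.
2. Let $R$ run in polynomial time and output constraints of fixed arity over a fixed alphabet. For every assignment-valued map $\Phi(S,\omega)$,
$$\big|\mathbb E\,\mathrm{val}(R(G^S,\omega),\Phi)-\mathbb E\,\mathrm{val}(R(G,\omega),\Phi)\big|=O(n^{-\varepsilon/4}).$$

Part 2 excludes reductions with $p=1$ and vanishing errors whenever the planted assignment beats the optimum of the null instance by a constant. Planted SAT and noisy XOR at large constant clause density are examples.

### 4.3 Reductions That Are Not Oblivious

Under a stronger hypothesis, an elementary argument covers every polynomial-time black-box reduction. The test below is the exhaustive search already noted by Luo and Zhang (2020). We record its consequence for reductions.

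**Proposition 1.** Let $r_N=d'+\lceil(2\,d'!\log_2N)^{1/(d'-1)}\rceil$. Suppose a polynomial-time algorithm solves $\mathrm{HPC}_d(n,\kappa)$ given any oracle that solves $\mathrm{HPC}_{d'}(N,K)$ with vanishing error at sizes $K\ge r_N$. Then $\mathrm{HPC}_d(n,\kappa)$ is solvable in time $n^{O((\log n)^{1/(d'-1)})}$.

*Proof.* Answer each query by searching for a clique of size $r_N$. This never errs on planted instances. Since $\binom{r_N}{d'}\ge2r_N\log_2N$, it errs on null instances with probability at most $N^{-r_N}$. Each search takes time $N^{O(r_N)}$, and $N\le n^{O(1)}$. ∎

For PC and $d'=3$, this gives time $n^{O(\sqrt{\log n})}$. The best known time is $n^{\Theta(\log n)}$, and Manurangsi, Rubinstein and Schramm (2021) conjecture that it is optimal for some polynomial clique size.

### 4.4 Proofs of Theorem 5 and Corollary 2

**Proof of Theorem 5.** We may assume $\eta<1$. Implied constants depend only on $a$, $\varepsilon$ and the orders.

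Put $m=2d'$. For $x=(y,y')\in[N]^m$, let $f_x=X_yX_{y'}$, evaluated on the output of $R$, and let $g_x$ be its response. Write $\mathbf 1_{\rm act}$ for the indicator of $\Phi\ne\bot$, and $\mathrm{avg}_x$ for the average over $x\in\Phi^m$. Because $\Phi$ does not depend on $G$,
$$
\mathbb E[\mathbf 1_{\rm act}\,b^2]=\mathbb E\big[\mathbf 1_{\rm act}\,\mathrm{avg}_x\,g_x(S)\big].\tag{1}
$$

**Step 1: Truncation.** Apply Theorem 3 with $x$ included in the coins. We can fix $D\ge1$ such that
$$\sum_{x\in[N]^m}\mathbb E\big(g_x(S)-g_x^{\le D}(S)\big)^2\le n^{-2a-2}.$$
By Cauchy–Schwarz,
$$\mathbb E\max_x|g_x(S)-g_x^{\le D}(S)|\le n^{-a-1}\le p/n.\tag{2}$$

**Step 2: Heavy and light coefficients.** Fix $\omega$. Call $H$ with $v(H)\le D$ *heavy for $x$* if $|\hat f_x(H)|>n^{-1/8}$, and *light* otherwise. Let $\ell_x(W)$ be the sum of the light coefficients with $V(H)\subseteq W$.

Let $P_x$ be the union of $V(H)$ over heavy $H$. Parseval's identity gives $|P_x|\le Dn^{1/4}$. Put $V_x=P_x\cap S$.

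Fix a prime $r>10am$ and put $c_0=\min(1/8,\varepsilon/2)$. We claim that the following two properties hold outside an event of probability $O(n^{-a-1})$ over $S$.

- **(L)** $|\ell_x(S)|=O(n^{-c_0})$ for every $x\in[N]^m$.
- **(H)** $\big|\bigcup_{x\in A^m}V_x\big|<r^2$ for every $A\subseteq[N]$ with $|A|\le mr$.

For (L), take $t=am+a+1$. Suppose $\mathcal B=\{S:\ell_x(S)>C_1n^{-c_0}\}$ has measure at least $n^{-t}$, and take $I$ and $\nu$ from Lemma 1. Separate the terms with $V(H)\subseteq I$ and apply Cauchy–Schwarz to the rest. This gives
$$|\mathbb E_\nu\ell_x(S)|\le2^{\binom sd}n^{-1/8}+O(n^{-\varepsilon/2}),$$
which is a contradiction when $C_1$ is large. The lower tail is identical. A union bound over $x$ proves (L).

For (H), the set $\bigcup_{x\in A^m}P_x$ has $O(n^{1/4})$ elements and is determined by $\omega$ and $A$. Since $\rho\le n^{-1/2}$, it meets $S$ in at least $u$ points with probability at most $n^{-u/5}$. Take $u=10amr<r^2$ and sum over the at most $n^{amr}$ nonempty sets $A$. This proves (H).

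Let $\mathcal E$ be the event that (L) and (H) hold. In Steps 3 and 4, fix $(S,\omega)\in\mathcal E$ with $U=\Phi(S,\omega)\ne\bot$.

**Step 3: Assigning clique vertices to target vertices.** Let $\gamma\in(0,1)$, to be chosen later. For $z\in U$, let $J_z$ contain each $v\in S$ for which $\mathbb P_x(v\in V_x)\ge\gamma$ under at least one of these laws:

- $x$ is uniform in $U^m$;
- for some $i\in[m]$, $x$ is uniform in $U^m$ conditioned on $x_i=z$.

By (H), $|V_x|<r^2$ for each $x$. Hence $|J_z|\le(m+1)r^2/\gamma$.

Put $J_x=\bigcup_iJ_{x_i}$, and call $x$ *uncovered* if $V_x\not\subseteq J_x$. We show that the fraction $\beta$ of uncovered tuples in $U^m$ satisfies
$$\beta\le(r^4\gamma)^{1/r^m}.\tag{3}$$

For each uncovered $x$, choose a witness $w(x)\in V_x\setminus J_x$. Draw independent uniform elements $z_{i,j}\in U$ for $i\in[m]$ and $j\in\mathbb Z_r$. Applying Jensen's inequality once in each coordinate shows that all $r^m$ tuples $(z_{1,j_1},\dots,z_{m,j_m})$ are uncovered with probability at least $\beta^{r^m}$.

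Among them, consider the $r^2$ tuples
$$x^{\alpha,\alpha'}=(z_{i,\alpha+i\alpha'})_{i\in[m]},\qquad \alpha,\alpha'\in\mathbb Z_r.$$
Since $r$ is a prime larger than $m$, any two of these use the same random variable in at most one coordinate.

Take two of them, $x$ and $x'$, and condition on $x$ being a given uncovered tuple. Then $x'$ is uniform, either unconditionally or subject to $x'_i=x_i$ for one $i$. As $w(x)\notin J_x$, the probability that $w(x)\in V_{x'}$ is less than $\gamma$. So $x$ and $x'$ are both uncovered with equal witnesses with probability at most $\gamma$.

If $\beta^{r^m}>r^4\gamma$, some outcome therefore has $r^2$ distinct witnesses on at most $mr$ target vertices. This contradicts (H) and proves (3).

Now compare $S$ with its subset $J_x$. Every heavy $H$ with $V(H)\subseteq S$ has $V(H)\subseteq V_x$. So the heavy parts of $g_x^{\le D}(S)$ and $g_x^{\le D}(J_x)$ agree for covered $x$, and differ by $O(1)$ for uncovered $x$. Also $|\ell_x(J_x)|=O(\gamma^{-D}n^{-1/8})$, by counting terms. With (L) and (3), this gives
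$$
\mathrm{avg}_x\,g_x^{\le D}(S)\le\mathrm{avg}_x\,g_x^{\le D}(J_x)+O\big(\gamma^{1/r^m}+\gamma^{-D}n^{-c_0}\big).\tag{4}
$$

**Step 4: Passing to the null output.** By definition,
$$g_x^{\le D}(J_x)=\mathbb E_G[f_x(G,\omega)Y_x(G)],\qquad Y_x=\sum_{V(H)\subseteq J_x,\ v(H)\le D}\chi_H .$$
Here $G$ is the null input.

Call a function of a tuple *$d$-local* if it is a product of $\{0,\pm1\}$-valued functions, each depending on at most $d$ coordinates. We claim that, for fixed $G$, the map $x\mapsto Y_x$ is a sum of $O(\gamma^{-D})$ such functions.

Order each $J_z$, and let *slot* $(i,l)$ hold the $l$-th element of $J_{x_i}$ if there is one. There are $O(1/\gamma)$ slots. Call a slot *fresh* if it holds a vertex outside $\bigcup_{i'<i}J_{x_{i'}}$. The indicator of freshness is a product of functions of at most two coordinates.

The hypergraphs in $Y_x$ correspond bijectively to hypergraphs on slots that cover at most $D$ slots, all of them fresh. For each of the $O(\gamma^{-D})$ hypergraphs on slots, multiply the freshness indicators of its slots by the signs of $G$ on its hyperedges. Set a sign to zero if its slots do not hold $d$ distinct vertices. Each sign depends on at most $d$ coordinates of $x$, and $d\ge2$. This proves the claim.

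Define
$$\mathrm{disc}(T)=\max_{|U'|=K}\ \max_{\varphi\ d\text{-local on }(U')^{d'}}\Big|K^{-d'}\sum_{y\in(U')^{d'}}X_y\,\varphi(y)\Big|\le1 .$$
A $d$-local function of $(y,y')$ remains $d$-local in $y$ when $y'$ is fixed. Therefore
$$\mathrm{avg}_x\,g_x^{\le D}(J_x)\le O(\gamma^{-D})\,\mathbb E_G\,\mathrm{disc}(R(G,\omega)).\tag{5}$$

**Step 5: Discrepancy of a random hypergraph.** There are at most $N^K3^{\binom{d'}{d}K^d}$ pairs $(U',\varphi)$. For uniform $T$, Hoeffding's inequality shows that each normalized sum exceeds $u$ in absolute value with probability at most $2\exp(-u^2K^{d'}/(2\,d'!))$.

Take
$$u=C_2\Big(\frac{K^d+K\log n}{K^{d'}}\Big)^{1/2}$$
with $C_2$ large. Then $\mathrm{disc}(T)\le u$ except with probability $n^{-a-1}$. Since $d'>d$, we have $u=O(\eta^{1/2})$. The null guarantee now gives
$$\mathbb E\big[\mathbf 1_{\rm act}\,\mathrm{disc}(R(G,\omega))\big]\le pu+\delta+n^{-a-1}=O(p\,\eta^{1/2}).\tag{6}$$

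In (1), the complement of $\mathcal E$ contributes $O(p/n)$ because $|g_x|\le1$. On $\mathcal E$, apply (2), (4), (5) and (6). Dividing by $p$ gives
$$\mathbb E[b^2\mid\Phi\ne\bot]=O\big(\gamma^{1/r^m}+\gamma^{-D}\eta^{c_0}\big).$$
Choosing $\gamma=\eta^{c_0/(2D)}$ finishes the proof. ∎

**Proof of Corollary 2.** The hypothesis implies $(A_d)$.

For CHC, first convert the tensor into a hypergraph on $d'N$ vertices. Use the signs of its entries for the hyperedges with one vertex in each part, and fresh fair coins for all others. The null becomes uniform. Take the union of the $d'$ supports as the planted $K$-set.

Under each planted target law, the bias on the planted set has mean $\Omega(\min(\lambda,1))$ and variance $O(K^{-d'})$, with $\lambda=1$ for a clique. In part 2, take $c$ small enough that the mean dominates the standard deviation. Chebyshev's inequality and condition 3 of Definition 1 then give
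$$\mathbb E[b^2\mid\Phi\ne\bot]=\Omega(\min(\lambda,1)^2).$$
In part 1 we have $\eta\to0$, and in part 2 we have $\eta=O(n^{-1/a})$. Both contradict Theorem 5, after decreasing $c$ in part 2 if necessary. ∎

## 5 Discussion and Future Work

If the HPC conjecture is true, its orders form a strict hierarchy under oblivious reductions. A derivation from PC would have to use a different method. It might make the new clique depend on the background noise, or argue through a sequence of intermediate distributions. By Proposition 1, any polynomial-time black-box derivation would also give a much faster algorithm for PC than is known.

Three questions remain. First, our proof of Theorem 3 needs two independent hypergraphs with a common clique, and we do not know whether hardness at order $d$ and density $1/2$ suffices. Second, Corollary 1 covers $O(\log n)$ bits of leakage, while the main variants of Brennan and Bresler (2020) leak polynomially many. Third, Corollary 2 shows that raising the order costs a polynomial factor in signal strength, but it does not identify the best exponent.

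## Appendix A: Proofs for Section 3

### A.1 Proof of Theorem 3

We first prove an averaging lemma. Let $x_1,\dots,x_n$ be independent $\mathrm{Bern}(\rho)$ variables with $1/n\le\rho\le1/2$. Let $Y_1,Y_2$ be independent uniform $d$-uniform hypergraphs. With $\xi_i=(x_i-\rho)/\sqrt{\rho(1-\rho)}$, the functions
$$\psi_{U,H_1,H_2}=\prod_{i\in U}\xi_i\cdot\chi_{H_1}(Y_1)\chi_{H_2}(Y_2)$$
form an orthonormal basis. The *span* of such a function is $U\cup V(H_1)\cup V(H_2)$.

Let $M=nL$ for a positive integer $L$. For a function $F$ on the $n$-vertex space, define $\bar F$ on the $M$-vertex space by averaging $F$ over all injections $[n]\to[M]$. Write $\bar F=\bar F_{\le j}+\bar F_{>j}$ according to the size of the span.

**Lemma 2 (Averaging).** For every fixed $j$,
$$\|\bar F_{>j}\|_2^2\le L^{-j}\|F\|_2^2,\qquad \mathbb P\big(|\bar F_{\le j}|\ge|\mathbb EF|/2\big)\ge c_j,$$
where $c_j>0$ depends only on $j$ and $d$.

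*Proof.* Group the basis functions into isomorphism types $\tau$. Suppose $\tau$ has span size $v$. The number $c_\tau(M)$ of its copies on $[M]$ is proportional to $M(M-1)\cdots(M-v+1)$, so $c_\tau(n)/c_\tau(M)\le L^{-v}$.

Let $Z_\tau$ be the sum of these copies. Averaging one basis function of type $\tau$ gives $Z_\tau/c_\tau(M)$. By Cauchy–Schwarz, the type-$\tau$ part of $\bar F$ has squared norm
$$\frac{\big(\sum_{\psi\in\tau}\hat F(\psi)\big)^2}{c_\tau(M)}\le L^{-v}\sum_{\psi\in\tau}\hat F(\psi)^2.$$
Summing over types proves the first inequality.

For the second, expand $\mathbb EZ_\tau^4$ over quadruples of copies. A term vanishes if some vertex lies in exactly one of the four spans. Otherwise, a vertex lying in $k\ge2$ spans contributes at most $(2M)^{k/2-1}$ in absolute value, because $\mathbb E\xi_i^2=1$ and $|\xi_i|\le\sqrt{2M}$.

If the union of the spans has $u$ vertices, the term is therefore at most $(2M)^{2v-u}$. There are $O(M^u)$ such terms. Hence $\mathbb EZ_\tau^4=O(M^{2v})$, while $\mathbb EZ_\tau^2\ge\binom Mv$. So $\|Z_\tau\|_4=O(\|Z_\tau\|_2)$.

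There are boundedly many types with $v\le j$, and they are orthogonal. It follows that $\|\bar F_{\le j}\|_4=O(\|\bar F_{\le j}\|_2)$. Finally, $\|\bar F_{\le j}\|_2\ge|\mathbb EF|$, and the Paley–Zygmund inequality applies. ∎

**Proof of Theorem 3.** We may take $C$ to be an integer and $\varepsilon$ to be rational. Put
$$L=\lceil n^{\varepsilon/2}\rceil,\qquad \zeta=n^{-C-2}.$$
In the density-$1/4$ case of $(A_d)$, set $d^+=d$. Choose $D_0$ so that
$$\varepsilon D_0/2>2(C+2)+4d^++1.\tag{7}$$
Suppose the conclusion fails for some $D\ge D_0$ and infinitely many $n$. We construct a test that contradicts $(A_d)$ along these $n$.

**Step 1: A statistic of two hypergraphs.** Define
$$h_\omega=f(\cdot,\omega)-\sum_{v(H)\le D}\hat f(H)\chi_H,\qquad F(G_1,G_2)=\mathbb E_\omega\big[h_\omega(G_1)h_\omega(G_2)\big].$$
For independent uniform inputs, $\|F\|_2\le1$, and every basis function appearing in $F$ has span larger than $D$.

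In the *planted pair*, each vertex joins $S$ independently with probability $\rho$, and the input is $(Y_1^S,Y_2^S)$. The mean of $F$ is then $\mathbb E(g(S)-g^{\le D}(S))^2$. The event $|S|=\kappa$ has probability at least $1/(n+1)$, since $\kappa$ is a mode of the binomial law. So this mean is at least $\zeta$.

The statistic can be estimated efficiently. For a fresh uniform hypergraph $Y$,
$$h_\omega(G)=\mathbb E_Y\Big[f(G,\omega)-f(Y,\omega)\sum_{v(H)\le D}\chi_H(G)\chi_H(Y)\Big].$$
Using independent $Y$'s in the two factors gives a polynomial-time unbiased estimator of $F$, bounded by some $B=n^{O(1)}$. Adding a random injection gives one for $\bar F$. By Hoeffding's inequality, polynomially many samples estimate $\bar F$ within $\zeta/16$, except with probability $e^{-n}$.

**Step 2: A test on $nL$ vertices.** *Flag* a pair of hypergraphs if this estimate has absolute value at least $3\zeta/16$.

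Under the null, Lemma 2 gives $\|\bar F\|_2^2\le L^{-D}$. So
$$\mathbb P(\text{flag})\le64\zeta^{-2}L^{-D}+e^{-n}.\tag{8}$$

Under the planted pair, apply Lemma 2 to $(x,Y_1,Y_2)\mapsto F(Y_1^S,Y_2^S)$, where $x$ is the indicator of $S$. Planting commutes with restriction along an injection, so the averaged function is $\bar F$ evaluated on the planted pair.

Choose a constant $j$ with $B^2L^{-j}\zeta^{-2}\to0$. The part of span at most $j$ has absolute value at least $\zeta/2$ with probability at least $c_j$. The remainder is at most $\zeta/4$ in absolute value with probability $1-o(1)$. Thus
$$\mathbb P(\text{flag})\ge c_j/2.\tag{9}$$

**Step 3: Breaking the assumption.** Consider an instance of the problem in $(A_d)$ with $N_*=nL^3$ vertices and clique size $K_*=\kappa L^3$. We have $N_*\le n^4$ and $K_*/\sqrt{N_*}=O(n^{-\varepsilon/4})$. So the instance is in the range of Conjecture 1. The value of $n$ can be recovered from $N_*$.

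> **Algorithm 1 (Detection from a high-degree response).**
>
> 1. Let $W$ be the first $nL^2$ vertices. Form pairs of $d$-uniform hypergraphs on $W$ as follows.
>    - *Density $1/4$.* Form one pair. Map each present hyperedge to $(+1,+1)$, and each absent hyperedge to a uniform choice among the other three sign pairs.
>    - *Order $d^+>d$.* For every ordered tuple $(u_1,\dots,u_k)$ of $k=d^+-d+1$ distinct vertices outside $W$, take the links of $\{u_1,u_3,\dots,u_k\}$ and $\{u_2,u_3,\dots,u_k\}$.
> 2. Split $W$ into $L$ blocks of $nL$ vertices.
> 3. Declare a planted clique if any pair is flagged on any block.

Under the null, each pair consists of two independent uniform hypergraphs. At most $n^{4d^++1}$ blocks are tested. By (7) and (8), the Type I error tends to zero.

Under the alternative, the expected fraction of clique vertices in $W$ is $1/L$. With probability $1-O(1/L)$, at least $K_*/2\to\infty$ of them lie outside $W$. Given the clique, some pair then consists of two independent hypergraphs with the clique's intersection with $W$ planted in both.

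By the urn bound, this intersection is within total variation $O(1/L)$ of an independent $\mathrm{Bern}(\rho)$ set. Under that law the blocks are independent. By (9), the Type II error is at most $(1-c_j/2)^L+O(1/L)$, which tends to zero. This contradicts $(A_d)$. ∎

### A.2 Proof of Lemma 1

Choose $I$ with $|I|\le\kappa$ to maximize $n^{-\varepsilon|I|/2}\,\pi(\mathcal B\mid I\subseteq S)$. Comparison with the empty set gives
$$1\ge\pi(\mathcal B\mid I\subseteq S)\ge n^{\varepsilon|I|/2-t}.$$
So $|I|\le s$. Since $\pi(I\subseteq S)\ge n^{-s}$, we also get $\nu\le n^{s+t}\pi$.

For $J$ disjoint from $I$, maximality gives
$$\nu(J\subseteq S)=\pi(J\subseteq S\mid I\subseteq S)\,\frac{\pi(\mathcal B\mid I\cup J\subseteq S)}{\pi(\mathcal B\mid I\subseteq S)}\le(\rho n^{\varepsilon/2})^{|J|}.$$
The left side is zero when $|I\cup J|>\kappa$.

There are $O(n^j)$ hypergraphs $H$ with $v(H)\le D$ and $|V(H)\setminus I|=j$. The sum in the lemma is therefore $O\big(\sum_{j=1}^D(\rho^2n^{1+\varepsilon})^j\big)=O(n^{-\varepsilon})$. ∎

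### A.3 Proof of Theorem 4

Apply Theorem 3 with exponent $3C+s+t+2$ and some $D\ge s$. By Markov's inequality, with probability at least $1-n^{-C}$ over $\omega$,
$$\mathbb E_\pi(g-g^{\le D})^2\le n^{-2C-s-t-2}.$$
Fix such an $\omega$. Suppose the family $\mathcal B$ of sets violating the upper bound has measure at least $n^{-t}$. Take $I$ and $\nu$ from Lemma 1. Since $\nu\le n^{s+t}\pi$,
$$|\mathbb E_\nu(g-g^{\le D})|\le n^{-C-1}.$$

Moreover,
$$\mathbb E_\nu g^{\le D}=g(I)+\mathbb E_G[f\Psi],\qquad \Psi=\sum_{v(H)\le D,\ V(H)\not\subseteq I}\nu(V(H)\subseteq S)\,\chi_H.$$
The polynomial $\Psi$ has bounded degree, and $\|\Psi\|_2=O(n^{-\varepsilon/2})$. Since $0\le f\le1$, hypercontractivity gives, for each fixed $u\ge2$,
$$|\mathbb E_G[f\Psi]|\le n^{-\varepsilon/4}g(\emptyset)+n^{\varepsilon(u-1)/4}\,\mathbb E|\Psi|^u\le n^{-\varepsilon/4}g(\emptyset)+O(n^{-\varepsilon u/4}).$$
For large $u$, we conclude that $|\mathbb E_\nu g-g(I)|\le\Delta$.

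But every $S$ in the support of $\nu$ contains $I$ and lies in $\mathcal B$, so $g(S)>g(I)+\Delta$. This is a contradiction. The lower bound is proved in the same way. ∎

### A.4 Proof of Corollary 1

Take $C=a+2\varepsilon'$ in Theorem 3. The advantage is at most
$$\mathbb E_\omega\mathbb E_\nu|g-g^{\le D}|+\Big(\sum_{1\le v(H)\le D}\nu(V(H)\subseteq S)^2\Big)^{1/2}.$$
The first term is at most $n^{-\varepsilon'}$. The sum in the second is $O\big(\sum_{j=1}^Dn^jn^{-(1+2\varepsilon')j}\big)=O(n^{-2\varepsilon'})$. ∎

## Appendix B: Proof of Theorem 6

**Lemma 3 (Transfer).** Assume $(A_d)$ and fix $b,t>0$. Let $\{f_A\}$ be at most $n^b$ efficient $[0,1]$-valued statistics computed by one algorithm, with responses $g_A$. There is a constant $\Gamma$ such that, for arbitrary weights $w_A(S,\omega)\in[0,1]$,
$$\mathbb E\sum_Aw_A\,g_A(S)\le\Gamma\,\mathbb E\sum_Aw_A\,g_A(\emptyset)+O(n^{-t}),\tag{10}$$
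$$\mathbb E\sum_A|g_A(S)-g_A(\emptyset)|\le O(n^{-\varepsilon/4})\,\mathbb E\sum_Ag_A(\emptyset)+O(n^{-t}).\tag{11}$$

*Proof.* Include a uniform index $A$ in the coins. Apply Theorem 4 with both of its parameters equal to $b+t$, and put $\Gamma=2^{\binom sd}+1$. Outside an event of probability $3n^{-b-t}$,
$$g_A(S)\le\Gamma g_A(\emptyset)+n^{-b-t}.$$
Multiplying by the weights and summing gives (10).

For (11), apply Theorem 4 again with $\varepsilon/4$ in place of $t$ and $b+t$ in place of $C$. Now $s=0$. For all but an $n^{-b-t}$ fraction of the coins, $|g_A(S)-g_A(\emptyset)|\le\Delta$ outside a $2n^{-\varepsilon/4}$ fraction of sets $S$. On that exceptional fraction, use the preceding bound with $\Gamma$. Summing gives (11). ∎

**Proof of Theorem 6, part 1.** Let $f_e$ indicate that hyperedge $e$ is present in the output. Put $h=\binom K{d'}$ and $w_e=\mathbf 1\{\Phi\ne\bot,\ e\subseteq\Phi\}/h$. Both $p$ and $q_1$ are at least $n^{-O(1)}$, so we can fix $t$ with $n^{-t}=o(pq_1)$.

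Since $q_1h\to\infty$, condition 3 of Definition 1 implies that, given activation, the planted set has density at least $q_1/2$ with probability at least $1/3$. So the left side of (10) is at least $pq_1/6$.

Put $\gamma=1/(12\Gamma)$. Under the target null, a fixed $K$-set has density at least $\gamma q_1$ with probability at most
$$\big(eq_2/(\gamma q_1)\big)^{\gamma q_1h}\le e^{-\gamma q_1h}.$$
As $q_1h/(K\log n)\to\infty$, the probability that any $K$-set has this density is $n^{-\omega(1)}$. The right side of (10) is therefore at most
$$\Gamma\big(\gamma pq_1+\delta+n^{-\omega(1)}\big)+O(n^{-t})=\big(\tfrac1{12}+o(1)\big)pq_1,$$
a contradiction. ∎

**Proof of Theorem 6, part 2.** Let the arity be $k$ and the alphabet be $\Sigma$. Index the statistics by $A=(u,\sigma)\in[N]^k\times\Sigma^k$. Let $f_A$ be the fraction of output constraints that have scope $u$ and are satisfied by $\sigma$. Then
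$$\sum_Af_A\le|\Sigma|^k,\qquad \mathrm{val}(T,\Phi)=\sum_{(u,\sigma)}\mathbf 1\{\Phi|_u=\sigma\}\,f_{(u,\sigma)}.$$
The indicators depend only on $(S,\omega)$. The claim follows from (11) with $t=1$. ∎
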